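\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Sm}{\mathcal S}
\newcommand{\He}{H_{\mathrm{eff}}}
\newcommand{\mv}[1]{\langle #1\rangle}

\begin{document}

\title{$\eta$ superconductivity and itinerant ferromagnetism of lattice fermions with modulated interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice fermions whose interaction is modulated at a frequency $\omega$ realize, for $\omega\to\infty$, a correlated-hopping model. At its solvable point this model has $\eta$-paired ground states, but it is too degenerate to be a superconductor. We prove that a large but finite $\omega$ lifts the degeneracy in favor of $\eta$ pairing. In $d$ dimensions and for $U<-4dJ$, Yang's state is the only ground state of the effective Hamiltonian at every even particle number, and the flux quantum is halved. In the open chain with $U>-4J$, the ground state is a fully polarized Fermi sea. It coexists with an $\eta$ condensate wherever both doublons and holons are present, which includes $U=0$ and a range of repulsive $U$. These results hold at every order $r\ge2$ of the high-frequency expansion, above a frequency that does not depend on the size of the system.
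\end{abstract}

\maketitle

\section{Introduction.}

Periodic driving has greatly extended the list of lattice models that can be simulated with ultracold atoms. One of its simplest forms is a modulation of the scattering length, which makes tunneling depend on the occupation of the sites. This effect was predicted for bosons \cite{rapp} and has since been observed \cite{meinert}.

For fermions, Di Liberto, Creffield, Japaridze and Morais Smith \cite{source} showed that the same drive yields, at infinite frequency, a correlated-hopping model with spin and charge SU(2) symmetry. They proposed it as a setting for Yang's $\eta$ superconductivity \cite{yang}. At the solvable point of the model \cite{aa,schad}, however, the $\eta$ states are a few among exponentially many ground states, and there is no anomalous flux quantization \cite{aag}. Away from that point, their Monte Carlo simulations found incommensurate spin and charge correlations. Whether the scheme can have an $\eta$-superconducting ground state was left open.

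Two other routes to such a state are known. The first is to add pair-hopping and exchange terms to a static Hamiltonian. This gives exact results, either at special couplings \cite{eks} or in regions defined by inequalities \cite{dks,mc}. The second is to leave equilibrium. A drive can reverse the exchange of a Mott insulator \cite{mentink,itin,gorg}, and Kitamura and Aoki \cite{ka} used the analogous effect to propose $\eta$ pairing in a shaken lattice with strong attraction. Related work concerns Mott insulators with modulated interaction \cite{peronaci}, photodoped Mott insulators \cite{murakami,geng}, and ferromagnetism under resonant shaking \cite{sun}. These predictions rest on strong-coupling expansions, mean-field theory or numerics.

In this paper we show that the scheme of Ref.~\cite{source} needs neither additional terms nor strong coupling. Its own finite-frequency corrections select the $\eta$ states. For tightly bound pairs we prove this in any dimension, up to the exact pair-breaking threshold. Our main result concerns the chain in the gapless regime, where we prove that $\eta$ order coexists with saturated itinerant ferromagnetism. To our knowledge, this phase has not been predicted for the driven model before.

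\section{Model}

We consider $N$ fermions on $V$ sites, forming a box or an even torus in $\mathbb Z^d$, with
\begin{equation}
H(t)=-J\sum_{\mv{x,y},\sigma}(c^\dag_{x\sigma}c_{y\sigma}+\mathrm{h.c.})
+(U+U_1\cos\omega t)\sum_x n_{x\uparrow}n_{x\downarrow}.
\end{equation}
We set $\hbar=J=1$ and write $\epsilon=1/\omega$, $K=U_1/\omega$ and $\gamma=\mathcal J_0(K)$. We take $2\le K\le3$, an interval that contains the first zero of the Bessel function $\mathcal J_0$.

A singly occupied site is denoted by the letter $f$ and carries a spin $1/2$. An empty site (holon) or doubly occupied site (doublon) is denoted by $b$. It carries an $\eta$ spin $1/2$ with basis $|0\rangle$, $(-1)^xc^\dag_{x\uparrow}c^\dag_{x\downarrow}|0\rangle$. The total raising operators are $S^+=\sum_xc^\dag_{x\uparrow}c_{x\downarrow}$ and $\eta^+=\sum_x(-1)^xc^\dag_{x\uparrow}c^\dag_{x\downarrow}$. If $N_f=\sum_xn^f_x$ counts the $f$ sites, the number of doublons is $(N-N_f)/2$.

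The hopping splits as $T_0+A+A^\dag$. Here $T_0$ interchanges an $f$ with a neighboring $b$. The operator $A=\sum_{\mv{x,y}}A_{xy}$ converts an $\eta$ singlet on a bond into a spin singlet, and $\Pi_{xy}=A^\dag_{xy}A_{xy}/4$ projects on that $\eta$ singlet. In the frame rotating with the drive, and up to a constant,
\begin{equation}\label{rot}
H'(t)=H_0+e^{-iK\sin\omega t}A+e^{iK\sin\omega t}A^\dag,\qquad H_0=T_0-\tfrac U2N_f .
\end{equation}
The time average $H_0+\gamma(A+A^\dag)$ is the model of Ref.~\cite{source}, where $X=1-\gamma$.

We keep the high-frequency expansion \cite{gd,ea} up to an arbitrary fixed order $r\ge2$. As shown in Appendix \ref{appA},
\begin{equation}\label{Heff}
\He=H_0+\gamma(A+A^\dag)+\epsilon^2(\alpha W+Z)+\epsilon^3R,\qquad
\alpha=\sum_{m\ge1}\frac{\mathcal J_m(K)^2}{m^2},
\end{equation}
where
\begin{equation}
W=W[A],\qquad W[B]\equiv[B^\dag,[H_0,B]]+\mathrm{h.c.}
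\end{equation}
Both $Z$ and $R$ are finite sums of nested commutators of $H_0$, $A$ and $A^\dag$, each containing $A$ or $A^\dag$. Every local term of $Z$ acts on at most four sites and changes $N_f$.

\section{Exactly solvable case: $\gamma=0$, $\omega=\infty$.}

We first recall the ground states of $H_0$ \cite{aa,schad,dks}. Let $E_0$ be its lowest energy at the given $N$, and let $\E=H_0-E_0\ge0$. In each of two regimes we also define a defect number $\D\ge0$. Constants $c,C>0$ may change from line to line, but never depend on the volume or on $\epsilon$.

\emph{i. Bound pairs: $U<-4d$, any $d$.} On a bond, $T_0$ has norm one and acts only if one site is singly occupied. Hence $T_0\ge-2dN_f$, and
\begin{equation}\label{gap}
H_0\ge\mu N_f,\qquad \mu=|U|/2-2d>0 .
\end{equation}
For even $N$ we have $E_0=0$, and every arrangement of doublons and holons is a ground state. This is region IV of Ref.~\cite{source}. Here we define
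\begin{equation}
\D=N_f+\sum_{\mv{x,y}}\Pi_{xy}.
\end{equation}
Equation (\ref{gap}) and the definition of $\Pi_{xy}$ also apply when the hopping carries static Peierls phases.

\emph{ii. Open chain of $L$ sites, $U>-4$.} A basis state consists of a word of $L$ letters, a state of the $N_f$ spins, and a state of the $L-N_f$ $\eta$ spins. We label the spins by $j$ and the $\eta$ spins by $k$, both from left to right. Then $T_0=-\sum_x\sigma_x$, where $\sigma_x$ interchanges $fb$ and $bf$ on the sites $x,x+1$ and annihilates $ff$ and $bb$. Thus $H_0$ describes free spinless fermions and does not act on the two spin chains, as in the Ogata-Shiba factorization \cite{os,murakami}.

The lowest energy at given $N_f$ is
\begin{equation}\label{en}
-2\sum_{p=1}^{N_f}\cos\frac{\pi p}{L+1}-\frac U2N_f ,
\end{equation}
where $N_f\equiv N \pmod 2$ and $N_f\le\min(N,2L-N)$. Fix a filling $\nu$ and let $|N-\nu L|\le2$. The energy per site tends to a strictly convex function of $N_f/L$, with its minimum at
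\begin{equation}
\rho=\min\Big\{\nu,\;2-\nu,\;\frac1\pi\arccos\Big(-\frac U4\Big)\Big\}.
\end{equation}
The last entry is read as $1$ for $U\ge4$. We assume $0<\rho<1$, which covers regions I, II and III of Ref.~\cite{source}.

Let $\Pi^s_j$ project on the singlet of the spins $j,j+1$, whatever their distance, and define $\Pi^\eta_k$ likewise. In this regime
\begin{equation}
\D=\D^s+\D^\eta,\qquad \D^s=\sum_j\Pi^s_j,\qquad \D^\eta=\sum_k\Pi^\eta_k .
\end{equation}

\section{Away from the exact solution.}

In a ground state $\chi$ of $H_0$,
\begin{equation}\label{micro}
\mv W=2\mv{A\chi|\E|A\chi}+2\mv{A^\dag\chi|\E|A^\dag\chi}\ge0 .
\end{equation}
This is proportional to the energy stored in the micromotion, as for the Kapitza pendulum \cite{kapitza} or for driven frustrated magnets \cite{wan}. It vanishes if $\D\chi=0$, because $A$ and $A^\dag$ both need a singlet to act on. This suggests that the drive selects the states without defects.

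Degenerate perturbation theory does not establish this, since the perturbation is extensive. In regime \emph{ii}, moreover, $H_0$ is gapless and $Z$ creates pairs at the Fermi points. The following statements are uniform in the volume.

\medskip
\noindent\textbf{Theorem 1.} \emph{In regime i, with arbitrary Peierls phases, there are $c,\epsilon_0>0$, depending only on $d$, $U$ and $r$, such that for $0<\epsilon\le\epsilon_0$ and $|\gamma|\le c\epsilon$,}
\begin{equation}\label{T1}
\He\ge cN_f+c\epsilon^2\D .
\end{equation}
\emph{Without Peierls phases, the unique ground state at every even $N$ is $(\eta^+)^{N/2}|0\rangle$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{In regime ii, fix any $\Gamma>0$. There are $c,\epsilon_0,L_0>0$, depending only on $U$, $\nu$, $r$ and $\Gamma$, such that for $0<\epsilon\le\epsilon_0$, $|\gamma|\le\Gamma\epsilon^2$ and $L\ge L_0$,}
\begin{equation}\label{T2}
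\He-E_0\ge\tfrac12\E+c\epsilon^2\D .
\end{equation}
\emph{The ground space is spanned by the states}
\begin{equation}\label{GS}
(\eta^+)^{(N-N_f)/2}(S^-)^m\prod_{p=1}^{N_f}c^\dag_{p\uparrow}|0\rangle,\qquad 0\le m\le N_f,
\end{equation}
\emph{where $p$ labels the standing waves and $N_f$ minimizes (\ref{en}).}

\medskip
The states named in the theorems span the common kernel of $\E$ and $\D$. They are eigenstates of $H_0$ that $A$ and $A^\dag$ annihilate, so they are eigenstates of $\He$ with energy $E_0$. It therefore suffices to prove (\ref{T1}) and (\ref{T2}).

A particle-hole transformation of one spin species maps Theorem 1 to a saturated Mott ferromagnet at $\nu=1$, $U>4d$. For the chain, this leaves out only the line $U=-4$ and the point $\nu=1$, $U=4$.

\section{Operator inequalities}

{\em Nested commutators -- }
We call $A$ and $A^\dag$ conversion operators, and likewise the operators $B$ and $B^\dag$ introduced in Sec.~\ref{chain}. Each of their local terms removes a singlet of one kind, and creates a singlet of the other kind, inside its support. Fix a finite family consisting of $T_0$, $N_f$, conversion operators and nested commutators of these. If $O_1,\dots,O_l$ belong to the family and at least one contains a conversion operator, then
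\begin{equation}\label{nest}
|\mv{[O_1,[O_2,\dots,O_l]]}|\le C^l\,l!\,\mv\D .
\end{equation}

To see this, expand in local terms. A nonzero term has a connected support $I$ with $|I|\le Cl$ and has norm at most $C^l$. At most $C^ll!$ terms contain a given site. It is thus enough to bound each term by $C^l\mv{\D_I}$, where $\D_I$ is the part of $\D$ involving only particles in $I$.

In regime \emph{i}, every local term $o$ of $T_0$, $N_f$, $A$ or $A^\dag$ has both $|\mv o|$ and $\|o\psi\|^2$ bounded by $C\mv{\D_I}$. We write the commutator as a sum of products and apply the Schwarz inequality to the first and last factors.

In regime \emph{ii}, let $1-\Pi_I$ project on the states in which, for every word, the spins in $I$ are totally symmetric and so are the $\eta$ spins in $I$. This subspace is preserved by $\sigma_x$ and $n^f_x$, and annihilated by conversion terms inside $I$. Our term is therefore unchanged when multiplied by $\Pi_I$ on either side.

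For $m$ spins, the projector on the nonsymmetric states is at most $2/m$ times the sum of all pair-singlet projectors. A transposition is a product of at most $2m$ adjacent ones, each used at most twice. Hence each pair projector is at most $4m$ times the sum of the adjacent ones. This gives
\begin{equation}\label{PiI}
\Pi_I\le4|I|^2\D_I ,
\end{equation}
which completes the proof of (\ref{nest}). In particular, $\pm R\le C\D$.

{\em Positivity -- }
Let $B$ be a linear combination of conversion operators. Let $Y$ be a Hermitian combination of commutators of conversion operators. For small $s>0$,
\begin{equation}\label{pos}
\E+sW[B]\ge-Cs^2\D,\qquad \E+is[H_0,Y]\ge-Cs^2\D .
\end{equation}
Indeed, $e^{-i\theta G}\E e^{i\theta G}\ge0$ for every Hermitian $G$ that conserves $N$. We average this over $G=\pm(B+B^\dag)$ and $G=\pm i(B^\dag-B)$. Odd orders cancel and the second order is $\theta^2W[B]/2$. By (\ref{nest}), the remaining series is bounded by $C\theta^4\D$. This gives the first inequality with $s=\theta^2/2$. The second follows from $G=Y$ and $\theta=s$.

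\subsection{Proof for bound pairs}

By (\ref{gap}), $H_0-\mu N_f\ge0$ on the whole Fock space, so (\ref{pos}) applies to this operator as well. Since $[N_f,A]=2A$, its double commutator is $W-4\mu[A^\dag,A]$. Hence
\begin{equation}
H_0+sW\ge\mu N_f+4\mu s[A^\dag,A]-Cs^2\D .
\end{equation}
Apart from $A^\dag_{xy}A_{xy}=4\Pi_{xy}$, every local term of $[A^\dag,A]$ requires an $f$ in its support both before and after it acts. Therefore $[A^\dag,A]\ge4\sum\Pi_{xy}-CN_f$.

A local term that raises $N_f$ leaves an $f$ in its support. The Schwarz inequality then gives $|\mv A|+|\mv Z|\le C\mv{N_f}^{1/2}\mv\D^{1/2}$, and so
\begin{equation}
\gamma(A+A^\dag)+\epsilon^2Z\ge-\tfrac\mu4N_f-C(\gamma^2+\epsilon^4)\D .
\end{equation}
With $s=\alpha\epsilon^2$ we obtain
\begin{equation}
\He\ge(\tfrac34\mu-C\epsilon^2)N_f+16\mu\alpha\epsilon^2\sum\Pi_{xy}-C(\gamma^2+\epsilon^3)\D ,
\end{equation}
which proves (\ref{T1}). This is the driven counterpart of the static result of Montorsi and Campbell \cite{mc}.

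\subsection{Proof for the chain}\label{chain}

We will show that, for every $\delta>0$ and large $L$,
\begin{equation}\label{two}
W\ge c\D-C\E,\qquad |\mv Z|+|\mv A|\le\delta\mv\D+C_\delta\mv\E .
\end{equation}
Inserting these bounds in (\ref{Heff}) gives
\[
\He-E_0\ge(1-C_\delta\epsilon^2)\E+\epsilon^2[\alpha c-(1+2\Gamma)\delta-C\epsilon]\D .
\]
Choosing first $\delta$ and then $\epsilon$ small proves (\ref{T2}).

{\em Form of the exchange -- }
Let $u_j$ insert $(-1)^j(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)$ at the places $j,j+1$ of the spin chain, and let $v_k$ do the same in the $\eta$ chain. Then
\begin{equation}\label{cups}
u_j^\dag u_j=2,\qquad u_j^\dag u_{j\pm1}=1,\qquad u_ju_j^\dag=2\Pi_j^s,\qquad
u^\dag_ju_{j'}=u_{j'-2}u_j^\dag\quad(j'\ge j+2),
\end{equation}
and similarly for $v_k$.

The symbol $[bb\to ff]$ denotes the replacement of one word by the other, starting at site $x$. The labels $j$ and $k$ exceed by one the numbers of $f$'s and $b$'s to the left of $x$, so that $j+k=x+1$. The signs in $u_j$ and $v_k$ then absorb the factor $(-1)^x$ of the $\eta$ basis. One finds $A=\sum_xu_jv_k^\dag[bb\to ff]$ and
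\begin{equation}\label{HA}
[H_0,A]=\sum_x\Big\{(u_j+u_{j+1})v^\dag_k[bfb\to fff]-u_j(v_k^\dag+v_{k+1}^\dag)[bbb\to fbf]\Big\}-UA .
\end{equation}
Commuting with $A^\dag$ and using (\ref{cups}) gives $W=W^\eta+W^s+W^{\rm mix}$. With $e_k=2\Pi^\eta_k$,
\begin{align}
W^\eta=\sum_x\Big\{&e_k\big(3[bfb\to bbf]+3[bfb\to fbb]+[fbfb\to bbff]+[bfbf\to ffbb]\big)\nonumber\\
&-(e_k+e_ke_{k+1})[fbbb\to bbbf]-(e_{k+1}+e_{k+1}e_k)[bbbf\to fbbb]\nonumber\\
&-Ue_k\big(2[bb\to bb]+[bbf\to fbb]+[fbb\to bbf]\big)\Big\}+\mathrm{h.c.},\\
W^{\rm mix}=8\sum_x&\,\Pi^s_j\Pi^\eta_k\big([fbfb\to bbff]+[bfbf\to ffbb]\big)+\mathrm{h.c.}
\end{align}
The operator $W^s$ follows from $W^\eta$ by interchanging $b$ with $f$, the two spin chains, and $U$ with $-U$. We need only two features of these formulas. Each of $W^\eta$ and $W^s$ acts on just one spin chain, and $W^{\rm mix}$ has positive coefficients.

{\em Three properties of the Fermi sea -- }
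Let $P_k$ project on the words in which the $b$'s labeled $k$ and $k+1$ are the two central $b$'s of the pattern
\begin{equation}\label{pat}
bb\,bb\,bb\quad(U\ne0),\qquad bb\,bfb\,bb\quad(U=0).
\end{equation}
Outer letters that would fall outside the chain are ignored. Let $\Sm$ be any set of marked labels $k<L-N_f$, and let $y_k$ be the position of the $k$th $b$. In Appendix \ref{appB} we prove the following inequalities for the spinless fermions, at every allowed $N_f$ and for large $L$.

(a) Every marked label visits the pattern:
$|\Sm|\le C\sum_{k\in\Sm}P_k+C\E$.

(b) Let $O$ be the sum of the transitions $fbfb\leftrightarrow bbff$ and $bfbf\leftrightarrow ffbb$ over any set of label pairs $(j,k)$ with $k\in\Sm$. Then $O\ge-\delta|\Sm|-C_\delta\E$.

(c) There are smoothed densities $\Delta_x=\sum_yw_x(y)n^f_y-m_x(N_f)$, independent of $\Sm$, with $w_x(x)\ge1$, $|w_x(y+1)-w_x(y)|\le\delta$ and $|m_x(n+1)-m_x(n)|\le\delta$, such that
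\[
\sum_{k\in\Sm}\ \sum_{x:\,|x-y_k|\le4}\Delta_x^2\le\delta|\Sm|+C_\delta\E .
\]

The same statements hold with $b$ and $f$ interchanged, and with the same $\Delta_x$. All errors are proportional to $|\Sm|$ rather than to $L$.

To apply them, note that the $\Pi^\eta_k$ with $k$ of fixed parity commute with each other and with all operators on words at fixed $N_f$. In a joint eigenspace we mark the labels with $\Pi^\eta_k=1$. We treat the $\Pi^s_j$ in the same way and add the results for the different parities. Properties (a) and (b) become
\begin{equation}\label{ab}
\D^\eta\le C\sum_k\Pi_k^\eta P_k+C\E,\qquad W^{\rm mix}\ge-\delta\D-C_\delta\E .
\end{equation}

{\em Strict positivity of the exchange -- }
Let $B$ consist of those terms of (\ref{HA}) that act on the center of the pattern (\ref{pat}) and produce $bb\,ff\,bb$ (for $U\ne0$) or $bb\,fff\,bb$ (for $U=0$). The projectors on the outer letters are included in $B$. Take a state $\psi$ whose spin chain is totally symmetric, so that $u_j^\dag\psi=0$ for all $j$ and $B^\dag\psi=0$.

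By (\ref{cups}), a term of $B^\dag[H_0,A]$ annihilates $\psi$ unless the spin singlet it creates shares a label with the one it removes. Each term of (\ref{HA}) creates its singlet inside a group $ff$, $fbf$ or $fff$. The two $b$'s on either side of the pattern leave only one possibility, namely the term of $B$ itself. Hence
\begin{equation}\label{test}
\mv{[B^\dag,[H_0,A]]}=\kappa\sum_k\mv{\Pi^\eta_kP_k},
\end{equation}
with $\kappa=4U^2$ for $U\ne0$ and $\kappa=12$ for $U=0$.

The Jacobi identity gives, for $0<t\le1$,
\begin{equation}
W=W[A-tB]+2t\big([B^\dag,[H_0,A]]+\mathrm{h.c.}\big)+it[H_0,Y]-t^2W[B],
\end{equation}
where $iY=[A^\dag,B]-\mathrm{h.c.}$ We bound the first and third terms by (\ref{pos}), the second by (\ref{test}) and (\ref{ab}), and the last by (\ref{nest}). On $\psi$ we have $W=W^\eta$ and $\D=\D^\eta$, so
\begin{equation}
\mv{W^\eta}\ge(ct-Ct^2-Cs)\mv{\D^\eta}-(C+2/s)\mv\E .
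\end{equation}
Choosing $t$ and then $s$ small gives $W^\eta\ge c\D^\eta-C\E$ on spin-symmetric states.

The three operators in this inequality conserve $N_f$ and act as the identity on the spin chain. The inequality therefore holds on \emph{all} states. The same argument, applied to $A^\dag$ and to states with a symmetric $\eta$ chain, gives $W^s\ge c\D^s-C\E$. Together with the bound on $W^{\rm mix}$ in (\ref{ab}), this proves the first part of (\ref{two}).

{\em Pair creation -- }
Let $z$ be a local term of $Z$ or $A$ that changes $N_f$ by $q\ne0$. It is supported on an interval $I\ni x$ of at most four sites, and $z=\Pi_Iz\Pi_I$. The operator $\Delta_x$ commutes with $\Pi_I$. By (c),
\[
[\Delta_x,z]=q\,w_x(x)\,z+z',\qquad z'=\Pi_Iz'\Pi_I,\qquad \|z'\|\le C\delta .
\]
Since $w_x(x)\ge1$, it follows that
\begin{equation}
|\mv z|\le C\|\Delta_x\Pi_I\psi\|\,\|\Pi_I\psi\|+C\delta\|\Pi_I\psi\|^2 .
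\end{equation}
We now sum over all such terms. Equation (\ref{PiI}) gives $\sum\|\Pi_I\psi\|^2\le C\mv\D$. Combined with (c), it also gives $\sum\|\Delta_x\Pi_I\psi\|^2\le C\delta\mv\D+C_\delta\mv\E$. The Schwarz inequality bounds $\sum|\mv z|$ by $C\sqrt\delta\mv\D+C_\delta\mv\E$. As $\delta$ is arbitrary, this is the second part of (\ref{two}), and Theorem 2 is proved.

\subsection{Properties of the ground states}

{\em Correlation functions -- }
The ground states have the largest $\eta$ spin compatible with their numbers $N_d$ of doublons and $N_h$ of holons. Thus $\mv{\eta^+\eta^-}=N_d(N_h+1)$, and
\begin{equation}
\frac1{V^2}\sum_{x,y}(-1)^{x+y}\mv{c^\dag_{x\uparrow}c^\dag_{x\downarrow}c_{y\downarrow}c_{y\uparrow}}
\longrightarrow\frac{(\nu-\rho)(2-\nu-\rho)}4 ,
\end{equation}
with $\rho=0$ in regime \emph{i}. The total spin per site is $\rho/2$.

The chain therefore has off-diagonal long-range order and ferromagnetic order together for $-4<U<-4\cos\pi\nu$. At $U=0$ and half filling, the pair correlation is $1/16$ and the spin per site is $1/4$. In a balanced gas the magnetization lies in the $xy$ plane.

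{\em Flux quantization -- }
In regime \emph{i}, take a large torus of even side $L$, an even $N$ and a fixed filling $0<\nu<2$. Let an atom acquire a phase $\Phi$ around the first direction. The ground-state energy then obeys
\begin{equation}\label{flux}
c\epsilon^2L^{d-2}\sin^2\Phi\le E(\Phi)\le CL^{d-2}\sin^2\Phi .
\end{equation}
There are degenerate minima at $\Phi=0$ and $\Phi=\pi$, and the stiffness is positive. For $H_0$ alone, $E(\Phi)$ vanishes identically.

For the upper bound, note that a phase $\pi$ on a bond does not change $\Pi_{xy}$. We spread the remainder of $\Phi$ modulo $\pi$ uniformly, take Yang's state as a trial state, and use $\He\le C\D$.

For the lower bound we use a path comparison \cite{dsc}. On a bond with Peierls phase $\phi$, let $\tau_{xy}$ be the unitary map $c^\dag_{x\sigma}\to ie^{i\phi}c^\dag_{y\sigma}$, $c^\dag_{y\sigma}\to-ie^{-i\phi}c^\dag_{x\sigma}$. It equals $1-2\Pi_{xy}$ on $bb$, so $\|(1-\tau_{xy})\psi\|^2\le4\mv{\Pi_{xy}+n^f_x+n^f_y}$.

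Join any two sites with different first coordinates by two paths. The paths go opposite ways along the first direction, and then along the other directions in order. Along each path, a product of at most $CL$ maps $\tau$ interchanges the two end sites. On a doublon and a holon, the two products differ by a factor $e^{\pm2i\Phi}$. Each bond lies on at most $CLV$ paths. Summing over the pairs of sites gives
\[
4\sin^2\Phi\,\big(\mv{N_dN_h}-V^2/L\big)\le CL^2V\mv\D .
\]
Since $N_dN_h\ge N(2V-N)/4-VN_f/2$, we obtain $\mv\D\ge cL^{d-2}\sin^2\Phi$. Equation (\ref{T1}) then gives (\ref{flux}).

{\em Lifetime -- }
The ground states are exact Floquet states of (\ref{rot}) and do not heat. Nearby states are also stable. In the frame of Appendix \ref{appA}, the exact evolution is generated by $\He+R'(t)$, and (\ref{nest}) gives $\pm i[R'(t),\He]\le C\epsilon^{r+1}\D$. The theorems and Gronwall's inequality yield
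\begin{equation}
c\epsilon^2\mv\D_t\le\mv{\He-E_0}_t\le e^{C\epsilon^{r-1}t}\mv{\He-E_0}_0 .
\end{equation}
General prethermalization bounds \cite{adhh} reach longer times, but their error is proportional to the volume. Here it is proportional to the initial excitation energy.

{\em Sharpness -- }
The threshold $U=-4d$ cannot be improved. Replacing one pair of Yang's state by two spin-up atoms at the bottom of the band gives an exact eigenstate of $\He$. Its energy tends to $-4d-U$, which is negative for $U>-4d$.

The finite frequency is also essential. Suppose $H_0$ has a ground state $\chi$ with definite $N_f$ and $\D\chi\ne0$. Then $(A+A^\dag)\chi\ne0$; in the chain this follows from (\ref{micro}) and (\ref{two}). For $\gamma\ne0$, the state $\chi$ has mean energy $E_0$ under $H_0+\gamma(A+A^\dag)$ but is not an eigenstate. The infinite-frequency model thus has a ground state strictly below the states found here.

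\section{Experimental parameters.}

No ingredient beyond those of Ref.~\cite{source} is needed in the Hamiltonian. The amplitude has to be close to $K=2.405$, where tabulated Bessel functions give $\alpha\simeq0.32$.

We have not evaluated the constants $c$ and $\epsilon_0$. The scales can be estimated from second-order perturbation theory for $J\ll|U|\ll\hbar\omega$, as in Refs.~\cite{mentink,itin}. With units restored, an $\eta$ singlet on a bond then costs
\begin{equation}
\frac{8\alpha|U|J^2}{(\hbar\omega)^2}-\frac{4\gamma^2J^2}{|U|}.
\end{equation}
This is positive for $|\gamma|<0.8\,|U|/\hbar\omega$, which agrees with the scaling of the window in Theorem 1.

The drive conserves the total spin and the total $\eta$ spin. A preparation protocol must therefore break these symmetries temporarily. A harmonic trap breaks the charge symmetry and is not covered by our results, so a box potential is preferable.

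\section{Conclusions.}

We have shown that a modulated Feshbach resonance suffices to make $\eta$-paired states the ground states of the effective Hamiltonian of a lattice Fermi gas. For $U<-4dJ$ this holds in every dimension, with a positive stiffness and a halved flux quantum. In the open chain the condensate survives up to $U=-4J\cos\pi\nu$, and above $U=-4J$ it coexists with a fully polarized Fermi sea.

These results concern a narrow window around $\gamma=0$. They do not conflict with the incommensurate correlations found in Ref.~\cite{source} for $\gamma\ge0.2$ and $\omega=\infty$, and we have not located the boundary between the two regimes. We have also not treated $|U|<4dJ$ in $d\ge2$, where the ground state of $H_0$ already involves the Nagaoka problem.

\appendix

\section{Derivation of the effective model}\label{appA}

Write $H'=\bar H+\tilde H(\tau)$, where $\tau=\omega t$ and $\bar H=H_0+\gamma(A+A^\dag)$. Substitute $\psi=e^{-iF}\psi'$ with $F=\sum_{l=1}^{r+1}\epsilon^lF_l(\tau)$. The new Hamiltonian is
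\begin{equation}\label{series}
\sum_{l\ge0}\frac{i^l}{l!}\,\mathrm{ad}_F^l\Big(H'-\frac{\partial_tF}{l+1}\Big).
\end{equation}
At order $\epsilon^l$, the operator $F_{l+1}$ enters only through $-\partial_\tau F_{l+1}$. We choose it periodic and of zero mean, so that it cancels the oscillating part of that order. The orders $l\le r$ then form the static operator $\He$, and the rest is $R'(t)$.

By induction, each $F_l$ and each correction to $\bar H$ is a finite sum of nested commutators containing $A$ or $A^\dag$. By (\ref{nest}), the series for $R'$ and for $[R',\He]$ converge for small $\epsilon$ and are bounded by $C\epsilon^{r+1}\D$.

The first step gives
\[
F_1=\varphi A^\dag+\bar\varphi A,\qquad \varphi=\sum_{m\ne0}\frac{\mathcal J_m(K)}{im}e^{im\tau}.
\]
The first-order term is the time average of $\frac i2[F_1,\tilde H]$. It is proportional to $\sum_{m\ne0}\mathcal J_m^2/m=0$. At second order, the terms containing $F_2$ cancel after an integration by parts. What remains is the time average of
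\[
\tfrac12[F_1,[\bar H,F_1]]+\tfrac13[F_1,[\tilde H,F_1]].
\]
A term here conserves $N_f$ only if it contains one $A$, one $A^\dag$ and one $H_0$. The average of $|\varphi|^2$ is $2\alpha$, so these terms sum to $\alpha W$. The others define $Z$.

\section{Estimates for the Fermi sea}\label{appB}

Fix $N_f=n$ and a normalized wave function $\psi$ on words. Let $\Psi>0$ be the ground state of $T_0$ in this sector, with energy $t_n$. Then $\E\ge T_0-t_n$.

Set $\rho_1=\frac12\min(\rho,1-\rho)$. If $n/L\notin[\rho_1,1-\rho_1]$, strict convexity gives $\E\ge cL$. The operators to be bounded in (a)--(c) are $O(L)$, so the inequalities are then trivial. We assume from now on that $\rho_1\le n/L\le1-\rho_1$.

{\em Smoothed density -- }
We use a profile spread over many length scales, as in the proof of number rigidity of the sine process \cite{ghosh}. Put $\theta_y=\pi y/(L+1)$ and
\[
\mathcal F_Q(y)=\frac{\sin^2(Q\theta_y/2)}{Q^2\sin^2(\theta_y/2)}=\frac1Q\sum_{|p|<Q}\Big(1-\frac{|p|}Q\Big)\cos p\theta_y .
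\]
For a large integer $M$, let $Q_i=\lfloor2^{-i}L\rfloor$ with $M<i\le2M$, and define
\[
w^i_x(y)=\mathcal F_{Q_i}(y-x)+\mathcal F_{Q_i}(y+x),\qquad
w_x=\frac1M\sum_iw_x^i,\qquad m_x(n)=\mathrm{Tr}\,Pw_x .
\]
Here $P$ projects on the $n$ lowest standing waves $|p\rangle$, and $P^\perp=1-P$.

The function $w_x(y)$ is nonnegative and symmetric in $x$ and $y$, with $w_x(x)\ge1$ and $\sum_yw_x(y)\le C4^M$. Its increments in $y$ are at most $C2^{-M}$. The increments of $m_x$ are at most $C4^M/L$, for every $n$. This gives the first assertions of (c).

For $Q_i\le p+p'\le2L+2-Q_i$,
\begin{equation}\label{matel}
\mv{p|w^i_x|p'}=\frac2{Q_i}\Big(1-\frac{|p-p'|}{Q_i}\Big)_+\cos(p-p')\theta_x .
\end{equation}
For large $M$ this covers all $p\le n<p'$. The Hilbert-Schmidt and trace norms therefore satisfy
\begin{equation}\label{norms}
\|P^\perp w_xP\|_2^2\le\frac C{M^2}\sum_{i,i'}2^{-|i-i'|}\le\frac CM,\qquad \|P^\perp w_xP\|_1\le C .
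\end{equation}
For the second bound, $P^\perp w^i_xP$ is a block of the restriction of $w_x^i$ to $|p-n|\le Q_i$. That restriction is a positive matrix of trace at most $6$.

Equation (\ref{matel}) also shows that $m_x$ and $\mathrm{Tr}\,w_x-m_x$ are at least $\rho_14^M/M\ge2$. Choose $\ell_M$, independent of $L$, such that $\sum_{|y-x|>\ell_M}w_x(y)\le1$. We call $x$ \emph{deep} if all letters within distance $\ell_M$ of it are equal. Then
\begin{equation}\label{deep}
\Delta_x^2\ge1\quad\text{if $x$ is deep.}
\end{equation}

{\em Weighted fluctuations -- }
For $0<a\le1$ and $\Sm\ne\emptyset$, define
\[
g(l)=\frac a3\sum_{k\in\Sm}e^{-a|l-k|}.
\]
Then $g\le1$, $\sum_lg(l)\le|\Sm|$ and $|\ln g(l+1)-\ln g(l)|\le a$. Let $g_x$ be $g$ evaluated on the number of $b$'s to the left of $x$, and set $\|\chi\|_x=\|g_x^{1/2}\chi\|$. We claim that
\begin{equation}\label{weighted}
\sum_x\|\Delta_x\psi\|_x^2\le C(a^2+M^{-1})\sum_x\|\psi\|_x^2+C_M\mv\E ,
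\end{equation}
with $C$ independent of $a$ and $M$.

Split the spinless annihilation operator at $y$ as $\xi_y+\zeta_y^\dag$. Here $\xi_y$ contains the levels $p>n$ and $\zeta_y^\dag$ the levels $p\le n$. Then
\[
\Delta_x=\Theta+\Lambda+\Lambda^\dag,\qquad
\Theta=\sum_yw_x(y)(\xi^\dag_y\xi_y-\zeta_y^\dag\zeta_y),\qquad
\Lambda=\sum_yw_x(y)\zeta_y\xi_y .
\]

The norm of a fermion bilinear is at most the trace norm of its kernel. Only the parts of $\Lambda$ and $\Lambda^\dag$ that move a particle across $x$ fail to commute with $g_x$, and they change it by a factor $e^{O(a)}$. By (\ref{norms}), moving $g_x^{1/2}$ through $\Lambda$ or $\Lambda^\dag$ thus costs at most $Ca\|\psi\|_x$. Moreover, $[\Lambda,\Lambda^\dag]\le\|P^\perp w_xP\|_2^2$. Hence
\begin{equation}\label{Lam}
\|\Lambda^\dag\psi\|_x\le\|\Lambda\psi\|_x+C(a+M^{-1/2})\|\psi\|_x .
\end{equation}

Splitting a one-particle wave function at $x$ shows that its creation and annihilation operators have $\|\cdot\|_x$-norm at most $C$ times their usual norm. Therefore
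\[
\|\Theta\psi\|_x+\|\Lambda\psi\|_x\le C\sum_yw_x(y)\big(\|\xi_y\psi\|_x+\|\zeta_y\psi\|_x\big).
\]
On the right, the levels with $|p-n|\le\beta L$ contribute at most $C4^M(\beta+1/L)^{1/2}\|\psi\|_x$. This is below $M^{-1/2}\|\psi\|_x$ for small $\beta$ and large $L$.

For the other levels we use $g\le1$, square, and sum over $x$. The result is at most $C16^M$ times the mean number of particles and holes with $|p-n|>\beta L$. That number is at most $C_\beta\mv{T_0-t_n}$. Together with (\ref{Lam}), this proves (\ref{weighted}).

At most $2\ell_M+1$ sites that are not deep have a given number of $b$'s to their left. By (\ref{deep}),
\[
\sum_xg_x\le(2\ell_M+1)|\Sm|+\sum_xg_x\Delta_x^2 .
\]
We first use (\ref{weighted}) with one fixed large $M$ and with $a$ small, so that its prefactor is below $1/2$. This gives $\sum_xg_x\le C|\Sm|+C\E$. Inserting this back into (\ref{weighted}) yields, for all large $M$ and small $a$,
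\begin{equation}\label{rigid}
\sum_xg_x\Delta_x^2\le C(a^2+M^{-1})|\Sm|+C_M\E .
\end{equation}

{\em Proof of (c) -- }
A marked label with $|x-y_k|\le4$ contributes at least $ae^{-5}/3$ to $g_x$. Equation (\ref{rigid}) with $a=M^{-1/2}$ gives (c) with $\delta=CM^{-1/2}$.

{\em Local moves -- }
For two words $\mathsf c,\mathsf c'$ that differ by one hop, put
\[
D(\mathsf c,\mathsf c')=\Psi(\mathsf c)\Psi(\mathsf c')\Big|\frac{\psi(\mathsf c)}{\Psi(\mathsf c)}-\frac{\psi(\mathsf c')}{\Psi(\mathsf c')}\Big|^2,\qquad
\varrho=\frac{\Psi(\mathsf c')}{\Psi(\mathsf c)} .
\]
The eigenvalue equation for $\Psi$ shows that the sum of $D$ over all such pairs equals $\mv{T_0-t_n}\le\mv\E$. Also,
\begin{equation}\label{hop}
|\psi(\mathsf c)|^2\le2\varrho^{-1}D(\mathsf c,\mathsf c')+2\varrho^{-2}|\psi(\mathsf c')|^2 .
\end{equation}

With $d(y)=|\sin(\theta_y/2)|$, the Slater determinant for $f$'s at the positions $x_i$ is
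\[
\Psi\propto\prod_id(2x_i)\prod_{i<i'}d(x_i-x_{i'})\,d(x_i+x_{i'}).
\]
Fix the letters outside an interval $I$ and rearrange those inside. The factors involving only particles in $I$ change by ratios bounded in terms of $|I|$. A particle at $y\in I$ and the outside particles contribute $\sum_{x_i\notin I}\ln[d(y-x_i)d(y+x_i)]$ to $\ln\Psi$. The second derivative of this function of $y$ is bounded in modulus by $C\sum_{l\ge1}l^{-2}$. Hence
\begin{equation}\label{slope}
\ln\Psi=\text{const}+\lambda\sum_{x_i\in I}x_i+O_{|I|}(1),
\end{equation}
where the slope $\lambda$ depends only on $I$ and on the outside letters.

{\em Proof of (b) -- }
Let $I$ be the four sites of a transition $\mathsf c\leftrightarrow\mathsf c'$. The two words are joined by three hops, each moving an $f$ in the same direction. We distinguish two cases by a threshold $\lambda_0$.

If $|\lambda|\le\lambda_0$, all words along the way have comparable $\Psi$. Then
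\[
2\,\mathrm{Re}\,\overline{\psi(\mathsf c)}\psi(\mathsf c')\ge-\Psi(\mathsf c)\Psi(\mathsf c')\Big|\frac{\psi(\mathsf c)}{\Psi(\mathsf c)}-\frac{\psi(\mathsf c')}{\Psi(\mathsf c')}\Big|^2\ge-C_{\lambda_0}\sum_{\text{three hops}}D .
\]

If $|\lambda|>\lambda_0$, the first hop from one of the two ends, say $\mathsf c\to\mathsf c''$, has $\varrho\ge e^{\lambda_0}/C$. For $\lambda_0$ large in terms of $\delta$, Eq.~(\ref{hop}) gives
\[
2|\psi(\mathsf c)\psi(\mathsf c')|\le\delta|\psi(\mathsf c')|^2+\delta^{-1}|\psi(\mathsf c)|^2
\le\delta|\psi(\mathsf c')|^2+\delta|\psi(\mathsf c'')|^2+C_\delta D(\mathsf c,\mathsf c'').
\]

We sum over the transitions. Each word occurs a bounded number of times per marked label, and each hop a bounded number of times in total. This proves (b).

{\em Proof of (a) -- }
Let $\ell\ge40\ell_M$ be a multiple of $20$. For a word $\mathsf c$ and a marked label $k$, let $I$ be the set of sites within distance $\ell$ of $y_k$. We divide the sum $|\Sm|=\sum_{k\in\Sm}\sum_{\mathsf c}|\psi(\mathsf c)|^2$ into three parts.

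\emph{1. The interval $I$ contains $\ell/10$ consecutive equal letters.} It then contains at least $\ell/20$ deep sites. For $a=1/\ell$, the label $k$ contributes at least $ae^{-2}/3$ to $g_x$ at each of them. By (\ref{deep}), this part is at most $60e^2\sum_x\mv{g_x\Delta_x^2}$. By (\ref{rigid}), we can fix $M$ and $\ell$ so that it is at most $|\Sm|/4+C\mv\E$.

\emph{2. There is no such run, and $|\lambda|>\lambda_0$.} Both $fb$ and $bf$ occur in $I$, so some hop has $\varrho\ge e^{\lambda_0}/C_\ell$. By (\ref{hop}), this part is at most $C_\ell e^{-2\lambda_0}|\Sm|+C\mv\E$. We fix $\lambda_0$ so that the first term is at most $|\Sm|/4$.

\emph{3. There is no such run, and $|\lambda|\le\lambda_0$.} Now $I$ contains an $f$. On each side of $y_k$, it either reaches the end of the chain or contains at least three $b$'s. Push all the $b$'s of $I$ against its left end, or against its right end if that is the end of the chain. For $U=0$, leave one $f$ between the labels $k$ and $k+1$. The resulting word has $P_k=1$.

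This word is reached by at most $C_\ell$ hops inside $I$, whose ratios $\varrho$ are bounded above and below by (\ref{slope}). For given $k$, each final word arises from at most $C_\ell$ initial words. Each hop is used at most $C_\ell$ times in total. Iterating (\ref{hop}) bounds this part by $C\sum_{k\in\Sm}\mv{P_k}+C\mv\E$.

Adding the three parts proves (a). The proofs for marked $f$'s are the same, with $g_x$ evaluated on the number of $f$'s to the left of $x$.

\begin{thebibliography}{99}
\bibitem{rapp} \'A. Rapp, X. Deng, and L. Santos, Phys. Rev. Lett. \textbf{109}, 203005 (2012).
\bibitem{meinert} F. Meinert, M. J. Mark, K. Lauber, A. J. Daley, and H.-C. N\"agerl, Phys. Rev. Lett. \textbf{116}, 205301 (2016).
\bibitem{source} M. Di Liberto, C. E. Creffield, G. I. Japaridze, and C. Morais Smith, Phys. Rev. A \textbf{89}, 013624 (2014); arXiv:1310.7959.
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. \textbf{63}, 2144 (1989).
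\bibitem{aa} L. Arrachea and A. A. Aligia, Phys. Rev. Lett. \textbf{73}, 2240 (1994).
\bibitem{schad} A. Schadschneider, Phys. Rev. B \textbf{51}, 10386 (1995).
\bibitem{aag} L. Arrachea, A. A. Aligia, and E. Gagliano, Phys. Rev. Lett. \textbf{76}, 4396 (1996).
\bibitem{eks} F. H. L. Essler, V. E. Korepin, and K. Schoutens, Phys. Rev. Lett. \textbf{68}, 2960 (1992).
\bibitem{dks} J. de Boer, V. E. Korepin, and A. Schadschneider, Phys. Rev. Lett. \textbf{74}, 789 (1995).
\bibitem{mc} A. Montorsi and D. K. Campbell, Phys. Rev. B \textbf{53}, 5153 (1996).
\bibitem{mentink} J. H. Mentink, K. Balzer, and M. Eckstein, Nat. Commun. \textbf{6}, 6708 (2015).
\bibitem{itin} A. P. Itin and M. I. Katsnelson, Phys. Rev. Lett. \textbf{115}, 075301 (2015).
\bibitem{gorg} F. G\"org \emph{et al.}, Nature \textbf{553}, 481 (2018).
\bibitem{ka} S. Kitamura and H. Aoki, Phys. Rev. B \textbf{94}, 174503 (2016).
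\bibitem{peronaci} F. Peronaci, O. Parcollet, and M. Schir\`o, Phys. Rev. B \textbf{101}, 161101(R) (2020).
\bibitem{murakami} Y. Murakami, S. Takayoshi, T. Kaneko, A. M. L\"auchli, and P. Werner, Phys. Rev. Lett. \textbf{130}, 106501 (2023).
\bibitem{geng} L. Geng, A. J. Kim, and P. Werner, arXiv:2602.17238.
\bibitem{sun} N. Sun, P. Zhang, and H. Zhai, arXiv:1808.03966.
\bibitem{gd} N. Goldman and J. Dalibard, Phys. Rev. X \textbf{4}, 031027 (2014).
\bibitem{ea} A. Eckardt and E. Anisimovas, New J. Phys. \textbf{17}, 093039 (2015).
\bibitem{os} M. Ogata and H. Shiba, Phys. Rev. B \textbf{41}, 2326 (1990).
\bibitem{kapitza} P. L. Kapitza, Zh. Eksp. Teor. Fiz. \textbf{21}, 588 (1951).
\bibitem{wan} Y. Wan and R. Moessner, arXiv:1808.02044.
\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{3}, 696 (1993).
\bibitem{adhh} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
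\bibitem{ghosh} S. Ghosh, Probab. Theory Relat. Fields \textbf{163}, 643 (2015).
\end{thebibliography}

\end{document}
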